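\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\title[Uniform a priori estimates for complex Monge--Amp\`ere equations]{Uniform a priori estimates for superlinear complex Monge--Amp\`ere equations in strictly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

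\begin{document}

\begin{abstract}
We prove an a priori bound for all plurisubharmonic solutions of $(dd^cu)^n=(-u)^p\,dV$, $p>n$, that vanish on the boundary of a smooth bounded strictly pseudoconvex domain in $\CC^n$. The bound is uniform as $p\to\infty$, and it holds for general right-hand sides of power growth. We deduce a multiplicity theorem, and we show that in strictly star-shaped domains the energy of every nontrivial solution has order $p^{-n}$. The latter can fail in other domains.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Dirichlet problem
\begin{equation}\label{LE}
\begin{cases}
(dd^cu)^n=(-u)^p\,dV & \text{in}\quad \Om,\\
u=0 & \text{on}\quad \de\Om,
\end{cases}
\end{equation}
where $\Om\subset\CC^n$ is a bounded strictly pseudoconvex domain with $C^\infty$ boundary. Solutions are taken in the sense of Bedford and Taylor \cite{BT76}, in the cone
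\[
\cK:=\{u\in C(\Omb):\ u \text{ is plurisubharmonic in }\Om,\ u=0\text{ on }\de\Om\}.
\]
We normalize the operator so that $(dd^cu)^n=\det(u_{i\bar j})\,dV$ for smooth $u$, with $dV$ the Lebesgue measure. It is homogeneous of degree $n$, and we work in the superlinear range $p>n$.

For $n=1$, a multiple of $-u$ solves the Lane--Emden equation $-\Delta w=w^p$ in a planar domain. The a priori bound for its positive solutions with fixed $p$ is classical; see Gidas and Spruck \cite{GS}, and de Figueiredo, Lions and Nussbaum \cite{DLN}. Ren and Wei \cite{RW} showed that the least energy solutions remain bounded as $p\to\infty$, and Kamburov and Sirakov \cite{KS1} proved this for all positive solutions. Their theorem has been extended to higher order equations \cite{DD} and to systems \cite{KS2}.

For $n\ge2$ the theory is much younger. The eigenvalue problem, which corresponds to $p=n$, was solved by Badiane and Zeriahi \cite{BZ}. Recently Chu, Liu, McCleerey and Zhang \cite{CLMZ} constructed mountain pass solutions for superlinear right-hand sides such as the one in \eqref{LE}. Their result is the complex counterpart of theorems of Tso \cite{Tso} and of Chou and Wang \cite{CW} on real Monge--Amp\`ere and Hessian equations. Exponential right-hand sides, which produce K\"ahler--Einstein metrics, were studied by Berman and Berndtsson \cite{BB} and by Guedj, Kolev and Yeganefar \cite{GKY}.

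These works produce particular solutions, whose energy or mass is controlled by the construction. They leave open whether \emph{all} solutions of \eqref{LE} obey a common bound. We have found no such estimate in the literature for $n\ge2$, even with $p$ fixed.

The two classical methods meet serious obstacles here. Reflection in a real hyperplane does not preserve plurisubharmonicity, so moving planes cannot be used as in \cite{DLN,KS1} to keep the extremum away from $\de\Om$. The rescaling method of \cite{GS} would need local compactness, which is not available for the complex Monge--Amp\`ere operator, and a Liouville theorem in the Siegel half-space. The difficulty at the boundary is also visible in \cite{BB}, where the description of blow-up is obtained under the assumption that no blow-up point lies on $\de\Om$.

We prove the estimate in every dimension, for every strictly pseudoconvex domain and every $p>n$, with a constant that stays bounded as $p\to\infty$. We treat the more general problem
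\begin{equation}\label{gen}
(dd^cu)^n=\psi(z,-u)\,dV,\qquad u\in\cK,
\end{equation}
where $\psi\ge0$, and both $\psi$ and its gradient $\nabla_z\psi$ are continuous on $\Omb\times[0,\infty)$.

\begin{theorem}\label{main}
Let $\Om\subset\CC^n$, $n\ge1$, be a smooth bounded strictly pseudoconvex domain. Let $\kappa>0$, $K\ge1$ and $p\ge n+\kappa$, and assume that for all $z\in\Omb$
\begin{align}
\psi(z,t)&\ge (t/K)^p &&\text{for } t\ge K,\label{H1}\\
\psi(z,t)+|\nabla_z\psi(z,t)|&\le K^p(1+t)^p &&\text{for } t\ge0.\label{H2}
\end{align}
Then every solution of \eqref{gen} satisfies
\[
\|u\|_{L^\infty(\Om)}\le C,
\]
where $C$ depends only on $\Om$, $\kappa$ and $K$. In particular, the solutions of \eqref{LE} are bounded independently of $p\ge n+\kappa$.
\end{theorem}

Nothing is assumed about the mass or the energy of $u$, or about the topology of $\Om$, and $\psi$ need not be monotone or differentiable in $t$. The dependence on $\kappa$ cannot be removed. In a ball of radius $R<1$, comparison with a multiple of $|z|^2-R^2$ shows that every nontrivial solution of \eqref{LE} has $\|u\|_{L^\infty}\ge R^{-2n/(p-n)}$.

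Theorem \ref{main} makes degree theory available for these equations. As an application we treat a right-hand side which is positive at $u=0$, a case excluded from the superlinear existence theorem in \cite{CLMZ}.

\begin{theorem}\label{two}
Let $\Om$ be as in Theorem \ref{main} and let $p>n$. There is $\lambda^*\in(0,\infty)$ such that the problem
\begin{equation}\label{gelf}
(dd^cu)^n=\lambda(1-u)^p\,dV,\qquad u\in\cK,
\end{equation}
has at least two solutions if $0<\lambda<\lambda^*$, at least one if $\lambda=\lambda^*$, and none if $\lambda>\lambda^*$.
\end{theorem}

Thus there is a bounded solution at the extremal parameter, whatever the dimension and the exponent.
\medskip

Let us outline the proof of Theorem \ref{main}. Write $M=\|u\|_{L^\infty}$, and let $\delta$ be the distance to $\de\Om$. We aim at an inequality of the form $M^{p-n}\le(C\log M)^{Cp}$ for large $M$, so we can afford to lose any factor $\Lambda$ of the size of its right-hand side.

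In the interior we pair a lower bound for $|u|$ on a very small ball with a logarithmic singularity, a technique used in the plane in \cite{KS1,KS2}. There the tools are the Harnack inequality and Green's formula. Here they are a global H\"older estimate and the three circles theorem, and they give $\delta^{n+1}|u|^{p-n}\le\Lambda$.

The main work is to show that $1/\delta\le\Lambda$ at the minimum point of $u$. For this we bound $\int_{\de\Om}|\nabla u|^{n+1}$ from both sides. The lower bound is an anisotropic Hopf lemma. The upper bound comes from a Rellich-type inequality for the complex Monge--Amp\`ere operator, Proposition \ref{rellich}, which is the principal new ingredient. Exact identities of Pohozaev type, such as that of C.~Li \cite{Li}, rely on holomorphic vector fields, and a general domain carries no such field pointing outwards along its whole boundary. A non-holomorphic field leaves an error term which involves the cofactor matrix of $(u_{i\bar j})$, whose eigenvalues we do not control. We trade this term for an integral of the Euclidean Laplacian of $u$. The exponent $n+1$ in the interior bound is exactly what is needed to return that integral to the boundary through the Poisson kernel. For $n=1$ this proves the theorem of \cite{KS1} in smooth domains without moving planes.
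\medskip

Our last theorem determines the size of the energy in strictly star-shaped domains, that is, when $z\cdot\nn>0$ on $\de\Om$ after a translation, $\nn$ being the outer unit normal. This class contains all smooth bounded strongly convex domains.

\begin{theorem}\label{energy}
Let $\Om$ be as in Theorem \ref{main} and strictly star-shaped. There are positive constants $p_0,c,C$, depending only on $\Om$, such that every nontrivial solution of \eqref{LE} with $p\ge p_0$ satisfies
\[
c\le p^n\int_\Om(-u)\,(dd^cu)^n\le C .
\]
Moreover, the set $\{u\le-1/2\}$ is nonempty and lies at distance at least $c$ from $\de\Om$.
\end{theorem}

For $n=1$ the upper bound is in \cite{KS1}, and a Pohozaev identity is combined with a quantitative Hopf lemma to bound the energy in \cite{KS2}. Some hypothesis on the domain is needed: Proposition \ref{example} exhibits, in each dimension, a strictly pseudoconvex domain with solutions whose energy does not tend to zero. We do not know whether the energy is bounded independently of $p$ in every strictly pseudoconvex domain.

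Section \ref{secproofs} contains the proofs of Theorems \ref{main} and \ref{energy}. Theorem \ref{two} and the example are treated in Section \ref{secdegree}.

\section{Proofs}\label{secproofs}

\subsection{Preliminaries}
Positive constants denoted by $c,C$ may vary between occurrences. They depend only on $\Om$ in this subsection, and only on $\Om$, $\kappa$, $K$ in the next one. The symbols $\nabla$, $\Delta$ and the dot refer to the Euclidean structure of $\R^{2n}$. Lower indices $i$, $\bar j$ on a function stand for $\de/\de z_i$, $\de/\de\bar z_j$, and repeated indices are summed. We write $B_r$ for the ball of radius $r$ about the origin, and $\sigma$ for the surface measure on $\de\Om$.

Fix $\rho\in C^\infty(\CC^n)$, constant outside a compact set and strictly plurisubharmonic near $\Omb$, with $\Om=\{\rho<0\}$ and $\nabla\rho\ne0$ on $\de\Om$. Then $c\delta\le-\rho\le C\delta$ in $\Om$.

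We use the following standard facts.
\begin{itemize}
\item (\cite{BT76,BT82}) Let $u,v$ be plurisubharmonic in a bounded domain and continuous on its closure. Then $(dd^c(u+v))^n\ge(dd^cu)^n+(dd^cv)^n$. If $(dd^cu)^n\ge(dd^cv)^n$ and $u\le v$ on the boundary, then $u\le v$ in the domain (the comparison principle).
\item (\cite{BT76}) For each nonnegative $h\in C(\Omb)$ there is a unique $S(h)\in\cK$ such that $(dd^cS(h))^n=h\,dV$.
\item (\cite{CKNS}) If $h\in C^\infty(\Omb)$ and $h>0$ on $\Omb$, then $S(h)\in C^\infty(\Omb)$.
\end{itemize}
Comparing $S(h)$ with $S(h')+C\|h-h'\|_{L^\infty}^{1/n}\rho$, and exchanging $h$ and $h'$, we get
\begin{equation}\label{stab}
|S(h)-S(h')|\le C\|h-h'\|_{L^\infty}^{1/n}\,\delta\quad\text{in }\Om .
\end{equation}

H\"older continuity of $S(h)$ is known for much more general densities \cite{GKZ}. We need the dependence of the norm on $h$, so we include a short proof. It uses the reduction to the real Monge--Amp\`ere operator due to Cheng and Yau (see \cite{CP}).

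\begin{lemma}\label{holder}
If $0\le h\in C(\Omb)$ and $v=S(h)$, then
\[
\|\nabla v\|_{L^2(\Om)}+\|v\|_{C^{1/(n+1)}(\Omb)}\le C\|h\|_{L^\infty}^{1/n}.
\]
\end{lemma}

\begin{proof}
By homogeneity and \eqref{stab} we may assume that $h$ is smooth and $0<h\le1$. Then $v$ is smooth and subharmonic, and $|v|\le C\delta$ by \eqref{stab}. Hence
\[
\int_\Om|\nabla v|^2=\int_\Om(-v)\Delta v\le C\int_\Om\Delta v=C\int_{\de\Om}\de_\nn v\,d\sigma\le C .
\]
Extend $v$ by zero. For $0<|y|\le1$ let $w(z)=v(z+y)-v(z)$, so that $\|w\|_{L^2}\le C|y|$. We have $w(z)\le C_0|y|$ unless both $z$ and $z+y$ lie in $\Om$. Put $s=2C_0|y|^{1/(n+1)}$ and $D=\{w>s\}$. Then $\overline D$ is a compact subset of $\Om\cap(\Om-y)$, and $|D|\le C|y|^2/s^2$.

At a point of $D$ where the real Hessian $D^2w$ is nonpositive, we have $0\le(-w_{i\bar j})\le(v_{i\bar j})$, and therefore
\[
\det(-D^2w)\le4^n\big(\det(-w_{i\bar j})\big)^2\le4^n .
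\]
The first inequality follows by averaging $-D^2w$ with its conjugate under the complex structure and using the concavity of $\det^{1/(2n)}$. The Alexandrov maximum principle \cite[Lemma 9.2]{GT} now gives
\[
\sup w\le s+C|D|^{1/(2n)}\le s+C(|y|/s)^{1/n}\le C|y|^{1/(n+1)} .\qedhere
\]
\end{proof}

The next proposition holds for an arbitrary smooth positive density. Inequality \eqref{poh} also follows from the Pohozaev identity in \cite{Li}; the new statement is \eqref{rel}.

\begin{prop}\label{rellich}
Let $h\in C^\infty(\Omb)$ be positive on $\Omb$, let $v=S(h)$, and let $g=\de_\nn v=|\nabla v|$ on $\de\Om$. Set
\[
\cB=\int_{\de\Om}g^{n+1}d\sigma,\quad
\cE=\int_\Om(-v)h,\quad
\cI=\int_\Om h\,\nabla\rho\cdot\nabla v,\quad
\cJ=\int_\Om\delta\,h\,\Delta v .
\]
Then
\begin{align}
\int_\Om h&\le C\,\cB^{\frac n{n+1}},\label{mass}\\
\cB&\le C\big(|\cI|+\cE+\sqrt{\cE\cJ}\big).\label{rel}
\end{align}
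If $z\cdot\nn>0$ on $\de\Om$, then also
\begin{equation}\label{poh}
\cB\le C\int_\Om h\;z\cdot\nabla v .
\end{equation}
\end{prop}

\begin{proof}
Let $(U^{i\bar j})$ be the cofactor matrix of $(v_{i\bar j})$, and write $\cL w=U^{i\bar j}w_{i\bar j}$. This matrix is Hermitian and positive definite, and
\begin{equation}\label{cof}
U^{i\bar j}v_{k\bar j}=h\,\delta_{ik},\qquad
\de_iU^{i\bar j}=\de_{\bar j}U^{i\bar j}=0,\qquad
\cL v_k=h_k .
\end{equation}
With $\nu_i:=\rho_i/|\nabla\rho|$, the divergence theorem reads $\int_\Om w_{\bar j}=\int_{\de\Om}w\,\overline{\nu_j}\,d\sigma$. On $\de\Om$ we have
\begin{equation}\label{levi}
v_i=g\nu_i,\qquad U^{i\bar j}\nu_i\overline{\nu_j}=\gamma\,g^{n-1},
\end{equation}
where $\gamma$ depends only on $\rho$ and $c\le\gamma\le C$. To see the second formula, write $v=a\rho$ with $a$ smooth, so that $a=g/|\nabla\rho|$ on $\de\Om$. At a given boundary point choose unitary coordinates with $\rho_i=0$ for $i<n$. There $|\nu_n|=1/2$, and $v_{i\bar j}=a\rho_{i\bar j}$ for $i,j<n$. This gives \eqref{levi} with $\gamma=\frac14|\nabla\rho|^{1-n}\det(\rho_{i\bar j})_{i,j<n}$.

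Integrating $\cL v=nh$, first alone and then against $-v$, we obtain
\begin{equation}\label{ibp}
n\int_\Om h=\int_{\de\Om}\gamma g^n\,d\sigma,\qquad \int_\Om U^{i\bar j}v_iv_{\bar j}=n\cE .
\end{equation}
The first identity and H\"older's inequality give \eqref{mass}.

Let $X^1,\dots,X^n$ be smooth complex-valued functions on $\Omb$. By \eqref{cof},
\[
\de_{\bar j}\big(U^{i\bar j}v_i\,X^kv_k\big)=(n+1)\,h\,X^kv_k+U^{i\bar j}v_i\,X^k_{\bar j}v_k .
\]
We integrate and use \eqref{levi}:
\begin{equation}\label{ident}
\int_{\de\Om}\gamma\,g^{n+1}X^k\nu_k\,d\sigma=(n+1)\int_\Om h\,X^kv_k+\int_\Om U^{i\bar j}v_i\,X^k_{\bar j}v_k .
\end{equation}
For $X^k=z_k$ the last term vanishes, and the real part of \eqref{ident} yields \eqref{poh}.

For \eqref{rel} we take $X^k=\rho_{\bar k}$. Then $X^k\nu_k=|\nabla\rho|/4\ge c$ on $\de\Om$, and $\operatorname{Re}(X^kv_k)=\frac14\nabla\rho\cdot\nabla v$. Put $W=v_kv_{\bar k}=|\nabla v|^2/4$. The trace of $(U^{i\bar j})$ is at most $C\cL\rho$, because $\rho$ is strictly plurisubharmonic. Hence \eqref{ident}, the Cauchy--Schwarz inequality for the form $(U^{i\bar j})$, and \eqref{ibp} give
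\begin{equation}\label{rel1}
\cB\le C|\cI|+C\,\cE^{1/2}\Big(\int_\Om W\cL\rho\Big)^{1/2}.
\end{equation}
To estimate the last integral we use the computation behind Bernstein-type gradient estimates. By \eqref{cof},
\[
\cL W=U^{i\bar j}\big(v_{ki}v_{\bar k\bar j}+v_{i\bar k}v_{k\bar j}\big)+2\operatorname{Re}(h_kv_{\bar k})\ge\tfrac12\nabla h\cdot\nabla v .
\]
Integrate by parts twice. Using \eqref{levi}, and the facts that $\rho\le0$ in $\Om$ and $\rho=0$ on $\de\Om$, we find
\[
\int_\Om W\cL\rho=\frac14\int_{\de\Om}\gamma|\nabla\rho|\,g^{n+1}d\sigma+\int_\Om\rho\,\cL W
\le C\cB+\frac12\int_\Om\rho\,\nabla h\cdot\nabla v .
\]
Since $\Delta v\ge0$, one more integration by parts gives
\[
\int_\Om\rho\,\nabla h\cdot\nabla v=-\cI+\int_\Om(-\rho)\,h\,\Delta v\le|\cI|+C\cJ .
\]
Thus \eqref{rel1} becomes $\cB\le C|\cI|+C\cE^{1/2}(\cB+|\cI|+\cJ)^{1/2}$, and \eqref{rel} follows from Young's inequality.
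\end{proof}

We finish with two geometric observations. Given $z\in\Om$, choose a unitary basis $e_1,\dots,e_n$ of $\CC^n$ such that $e_2,\dots,e_n$ are annihilated by the complex linear form $\de\rho(z)$. Define the complex affine map
\[
T_z(\xi)=z+\eta\Big(\delta(z)\,\xi_1e_1+\sqrt{\delta(z)}\,\sum_{k\ge2}\xi_ke_k\Big).
\]
For $0<\eta\le1$ and $|\xi|\le1$, Taylor's formula gives $|\rho(T_z\xi)-\rho(z)|\le C\eta\,\delta(z)$. We fix $\eta=\eta(\Om)$ so small that this is at most $|\rho(z)|/2$. Then
\begin{equation}\label{ell}
T_z(\overline{B_1})\subset\Om,\qquad c\,\delta(z)\le\delta\le C\delta(z)\quad\text{on }T_z(\overline{B_1}).
\end{equation}
The real Jacobian of $T_z$ equals $\eta^{2n}\delta(z)^{n+1}$, and the semi-axes of the ellipsoid $T_z(B_1)$ lie between $c\,\delta(z)$ and $C$.

For a compact set $F\subset\Om$, let $\pi(F)$ be the compact set of all $\zeta\in\de\Om$ such that $|\zeta-y|=\delta(y)$ for some $y\in F$. The map $(\zeta,s)\mapsto\zeta-s\nn(\zeta)$ has bounded Jacobian on $\de\Om\times[0,\operatorname{diam}\Om]$, and the image of $\pi(F)\times[0,\max_F\delta]$ contains $F$. Therefore
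\begin{equation}\label{shadow}
|F|\le C\,\sigma(\pi(F))\,\max_F\delta .
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Let $u$ solve \eqref{gen}, and put
\[
f=\psi(\cdot,-u),\qquad M=\|u\|_{L^\infty(\Om)},\qquad \mu=\log(e+M).
\]
The letter $\Lambda$ denotes a quantity of the form $(C\mu)^{Cp}$ with $C\ge2$, where $C$ may change from one occurrence to the next. Sums, products and fixed positive powers of such quantities are bounded by another one, and so are $C^p$ and $p\mu$. We will prove in six steps that $M^{p-n}\le\Lambda$.
\medskip

\noindent\emph{Step 1.} We begin by measuring how quickly $|u|$ can decay away from a point.

{\it There is a constant $C_1\ge1$ such that the following holds with $L:=C_1p\mu$. If $z\in\Om$ and $t:=|u(z)|\ge1/2$, then
\begin{equation}\label{circles}
u\le-\frac{t}{2L}\log\frac1r\quad\text{on }T_z(\overline{B_r}),\qquad\text{for all } r\in[e^{-L},1].
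\end{equation}}

\noindent{\it Proof.} By \eqref{H2} we have $\|f\|_{L^\infty}\le e^{Cp\mu}$. So Lemma \ref{holder} gives
\[
|u(T_z\xi)-u(z)|\le e^{Cp\mu}|\xi|^{1/(n+1)}\quad\text{for }|\xi|\le1.
\]
If $C_1$ is large, the right-hand side is at most $1/4\le t/2$ for $|\xi|\le e^{-L}$. Thus the plurisubharmonic function $u\circ T_z$ is at most $-t/2$ for $|\xi|\le e^{-L}$, and it is nonpositive for $|\xi|\le1$. The maximum principle on each complex line through the origin yields $u(T_z\xi)\le\frac t{2L}\log|\xi|$ for $e^{-L}\le|\xi|\le1$. These two bounds imply \eqref{circles}.
\medskip

\noindent\emph{Step 2.} Next we insert \eqref{circles} into the equation.

{\it At every $z\in\Om$,
\begin{equation}\label{interior}
\delta(z)^{n+1}\,|u(z)|^{p-n}\le\Lambda .
\end{equation}}

\noindent{\it Proof.} Let $t=|u(z)|$ and $s=t/(2C_1\mu)$. If $s<K$, then $t\le C\mu$ and \eqref{interior} is clear. So assume $s\ge K$; in particular $t\ge1/2$. Take $r=e^{-p}$, which is allowed in \eqref{circles} since $L\ge p$. We get $-u\ge s$ on $T_z(\overline{B_r})$. By \eqref{H1},
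\[
\big(dd^c(u\circ T_z)\big)^n\ge b^n\,dV\quad\text{in }B_r,\qquad\text{where}\quad b^n:=\eta^{2n}\delta(z)^{n+1}(s/K)^p .
\]
The comparison principle gives $u(T_z\xi)\le b(|\xi|^2-r^2)$ in $B_r$. At $\xi=0$ this says $br^2\le t$, that is,
\[
\eta^{2n}\,\delta(z)^{n+1}\Big(\frac{t}{2C_1K\mu}\Big)^pe^{-2np}\le t^n .
\]
This proves \eqref{interior}.
\medskip

\noindent\emph{Step 3.} Since $u$ is not assumed to be differentiable, we now pass to smooth approximations. For $0<\eps\le1$ choose $h=h_\eps\in C^\infty(\Omb)$ with $f<h\le f+\eps$ on $\Omb$, and let $v=v_\eps=S(h)$. By the comparison principle and \eqref{stab},
\begin{equation}\label{approx}
u-C\eps^{1/n}\le v\le u .
\end{equation}
Let $g,\cB,\cE,\cI,\cJ$ be associated with $v$ as in Proposition \ref{rellich}. Let $H\in C^\infty(\Omb)$ be the harmonic function with boundary values $g^n$.

{\it If $z\in\Om$ and $t:=|u(z)|\ge1/2$, then for every $\eps$
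\begin{equation}\label{hopf}
\cB\ge\frac{c}{\delta(z)}\Big(\frac tL\Big)^{n+1}
\qquad\text{and}\qquad
H(z)\ge c\Big(\frac{t}{L\,\delta(z)}\Big)^n .
\end{equation}}

\noindent{\it Proof.} By \eqref{circles} with $r=1/2$, we have $v\le u\le-t/(3L)$ on $T_z(\overline{B_{1/2}})$. Let $F=T_z(\overline{B_{1/4}})$ and $y\in F$. By \eqref{ell} and the bound on the semi-axes, the set $T_z(\overline{B_{1/2}})$ contains the closed ball with center $y$ and radius $c_1\delta(y)$, for some $c_1=c_1(\Om)\in(0,1)$. In the annulus $c_1\delta(y)<|x-y|<\delta(y)$, the subharmonic function $v$ lies below the radial harmonic function which equals $-t/(3L)$ on the inner sphere and $0$ on the outer one. We compare normal derivatives at the points where the outer sphere touches $\de\Om$, and obtain
\begin{equation}\label{glow}
g\ge\frac{c\,t}{L\,\delta(z)}\quad\text{on }\pi(F).
\end{equation}
Since $|F|=c\,\delta(z)^{n+1}$, it follows from \eqref{ell} and \eqref{shadow} that $\sigma(\pi(F))\ge c\,\delta(z)^n$. Integrating the $(n+1)$-th power of \eqref{glow} over $\pi(F)$ gives the first inequality in \eqref{hopf}.

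The set $F$ contains a closed ball $F'$ with center $z$ and radius $c\,\delta(z)$. By \eqref{shadow} we have $\sigma(\pi(F'))\ge c\,\delta(z)^{2n-1}$, and $|z-\zeta|\le C\delta(z)$ for $\zeta\in\pi(F')$. The Poisson kernel of a smooth bounded domain in $\R^{2n}$ satisfies $P(z,\zeta)\ge c\,\delta(z)|z-\zeta|^{-2n}$; see \cite{Kr}. Hence $\int_{\pi(F')}P(z,\zeta)\,d\sigma(\zeta)\ge c$, and \eqref{glow} gives the second inequality.
\medskip

\noindent\emph{Step 4.} We combine the last two steps to control the term $\cJ$ in \eqref{rel}.

{\it For every $\eps$,
\begin{equation}\label{Jbound}
\cJ\le\Lambda(1+\cB).
\end{equation}}

\noindent{\it Proof.} Where $|u|\le1$ we have $\delta h\le\Lambda$ by \eqref{H2}. Where $|u|>1$, we apply \eqref{H2}, \eqref{interior} and \eqref{hopf} in turn:
\[
\delta h\le\Lambda\,\delta|u|^p=\Lambda\,\big(\delta^{n+1}|u|^{p-n}\big)\Big(\frac{|u|}{\delta}\Big)^n\le\Lambda\Big(\frac{|u|}{\delta}\Big)^n\le\Lambda H .
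\]
Thus $\delta h\le\Lambda(1+H)$ throughout $\Om$. Now $\Delta v\ge0$, the function $H$ is harmonic, and $v=0$ on $\de\Om$. So Green's identity gives
\[
\cJ\le\Lambda\int_\Om(1+H)\Delta v=\Lambda\int_{\de\Om}(1+g^n)\,g\,d\sigma\le\Lambda(1+\cB).
\]

\noindent\emph{Step 5.} From now on we assume $M\ge1$, since otherwise there is nothing to prove.

{\it For all sufficiently small $\eps$,
\begin{equation}\label{Bbound}
\cB\le\Lambda M^{n+1}.
\end{equation}}

\noindent{\it Proof.} Let $\Psi(z,t)=\int_0^t\psi(z,s)\,ds$. The function $\Psi(\cdot,-v)$ is of class $C^1$ and vanishes on $\de\Om$. Hence
\begin{equation}\label{parts}
\int_\Om\psi(z,-v)\,\nabla\rho\cdot\nabla v=\int_\Om\Big(\Psi(z,-v)\,\Delta\rho+\nabla\rho\cdot(\nabla_z\Psi)(z,-v)\Big).
\end{equation}
As $\eps\to0$, both $v-u$ and $h-\psi(\cdot,-v)$ tend to zero uniformly, while $\nabla v$ stays bounded in $L^2$ by Lemma \ref{holder}. So $\cI$ converges to the right-hand side of \eqref{parts} with $u$ in place of $v$. Hypothesis \eqref{H1} implies that $K^p(1+t)^p\le(2K^2)^p(1+\psi(z,t))$ for all $t\ge0$. Together with \eqref{H2}, this gives
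\[
\lim_{\eps\to0}|\cI|\le CM\int_\Om K^p(1+|u|)^p\le\Lambda M\Big(1+\int_\Om f\Big).
\]
For small $\eps$ we also have $\cE\le2M\int_\Om h$, by \eqref{approx}. Put $Y=1+\cB$. Since $f\le h$, it follows from \eqref{mass} that for small $\eps$
\[
1+|\cI|+\cE\le\Lambda M\,Y^{\frac n{n+1}} .
\]
We insert this and \eqref{Jbound} into \eqref{rel}, and get
\[
Y\le\Lambda M\,Y^{\frac n{n+1}}+\Big(\Lambda M\,Y^{\frac n{n+1}}\Big)^{1/2}\,Y^{1/2}.
\]
By Young's inequality $Y\le\Lambda MY^{n/(n+1)}$, which implies \eqref{Bbound}.
\medskip

\noindent\emph{Step 6. Conclusion.} Let $z_0\in\Om$ be a point where $u(z_0)=-M$. The first inequality in \eqref{hopf} and \eqref{Bbound} give, for small $\eps$,
\[
\frac{c}{\delta(z_0)}\Big(\frac ML\Big)^{n+1}\le\cB\le\Lambda M^{n+1}.
\]
The powers of $M$ cancel, and so $1/\delta(z_0)\le\Lambda$. Applying \eqref{interior} at $z_0$, we conclude that
\[
M^{p-n}\le\Lambda=\big(C\log(e+M)\big)^{Cp}.
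\]
Take $p$-th roots. Since $M\ge1$ and $(p-n)/p\ge\kappa/(n+\kappa)$, we obtain
\[
M^{\frac{\kappa}{n+\kappa}}\le\big(C\log(e+M)\big)^{C}.
\]
This inequality does not involve $p$, and it bounds $M$ in terms of $\Om$, $\kappa$ and $K$. \qed

\subsection{Proof of Theorem \ref{energy}}
We keep the notation of the preceding proof, with $\psi(z,t)=t^p$ and $\kappa=K=1$. All constants then depend only on $\Om$. By \eqref{stab} we have $M\le CM^{p/n}$, and $M>0$. Together with Theorem \ref{main}, this shows that for some $p_0=p_0(\Om)\ge n+1$
\begin{equation}\label{Msize}
1/2\le M\le C\quad\text{for all }p\ge p_0 .
\end{equation}
This much holds in any strictly pseudoconvex domain. In particular, the set $\{u\le-1/2\}$ is nonempty and $L\le Cp$.

Let $E=\int_\Om|u|^{p+1}=\int_\Om(-u)(dd^cu)^n$ and $\beta=\limsup_{\eps\to0}\cB$. As in Step 5,
\[
\lim_{\eps\to0}\int_\Om h\;z\cdot\nabla v=\lim_{\eps\to0}\int_\Om(-v)^p\,z\cdot\nabla v=\frac{2n}{p+1}\,E .
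\]
Hence \eqref{poh}, and then \eqref{Msize} and \eqref{mass}, give
\begin{equation}\label{betaE}
\beta\le\frac Cp\,E,\qquad E\le C\int_\Om|u|^p\le C\beta^{\frac n{n+1}} .
\end{equation}
It follows that $\beta\le Cp^{-n-1}$ and $E\le Cp^{-n}$.

On the other hand, if $u(z)\le-1/2$, then \eqref{hopf} gives $\beta\ge c\,p^{-n-1}/\delta(z)$. Comparing the two bounds for $\beta$, we get $\delta(z)\ge c$. Since such a point exists and $\delta(z)\le\operatorname{diam}\Om$, we also have $\beta\ge c\,p^{-n-1}$. The first inequality in \eqref{betaE} then gives $E\ge c\,p^{-n}$. \qed

\section{Existence and multiplicity of solutions}\label{secdegree}

In this section we combine Theorem \ref{main} with the fixed point index in cones, following the scheme used for semilinear equations in \cite{Am,DLN}. The set $\cK$ is a closed convex cone in $C(\Omb)$. By \eqref{stab} and Lemma \ref{holder}, the operator $S$ is continuous and maps bounded sets to relatively compact ones.

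For a bounded relatively open set $\cO\subset\cK$ and a compact map $A:\overline\cO\to\cK$ without fixed points on the relative boundary of $\cO$, let $i(A,\cO)$ denote the fixed point index \cite[Section 11]{Am}. It is additive, and it is invariant under compact homotopies without fixed points on the boundary. It vanishes if $A$ has no fixed point, and it equals $1$ if $A\equiv0$ and $0\in\cO$. We write $\cK_R=\{u\in\cK:\|u\|_{L^\infty}<R\}$.

We need the following weak form of the extremal property of the first eigenvalue \cite{BZ}.

\begin{lemma}\label{nonex}
There is $\lambda_0=\lambda_0(\Om)$ such that if $u\in\cK$, $u\not\equiv0$, and $(dd^cu)^n\ge\lambda(-u)^n\,dV$ with $\lambda>0$, then $\lambda\le\lambda_0$.
\end{lemma}

\begin{proof}
Fix a continuous function $\chi\not\equiv0$ with $0\le\chi\le1$ and with compact support $F\subset\Om$. Let $\phi=S(\chi)$. Both $u$ and $\phi$ are negative in $\Om$, by the strong maximum principle. With $s=\min_F|u|>0$ we have $(dd^cu)^n\ge\lambda s^n\chi\,dV$, and hence $u\le\lambda^{1/n}s\,\phi$. Restricting this to $F$ gives $s\ge\lambda^{1/n}s\min_F|\phi|$.
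\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
The solutions of \eqref{gelf} are the fixed points of the map $A_\lambda u=S(\lambda(1-u)^p)$. Let $\lambda^*$ be the supremum of the values of $\lambda$ for which a solution exists. By Lemma \ref{nonex}, $\lambda^*\le\lambda_0$. For small $\lambda$, the map $A_\lambda$ sends $\overline{\cK_1}$ into itself by \eqref{stab}, so $\lambda^*>0$ by Schauder's theorem.

If $\lambda\in[a,b]\subset(0,\infty)$, then $\psi=\lambda(1+t)^p$ satisfies \eqref{H1}--\eqref{H2} with $K=\max(1,b,1/a)$. By Theorem \ref{main} and Lemma \ref{holder}, the set of pairs $(\lambda,u)$ solving \eqref{gelf} with $\lambda\in[a,b]$ is compact. In particular there is a solution $u^*$ for $\lambda=\lambda^*$.

Fix $\lambda\in(0,\lambda^*)$ and set
\[
\cO=\big\{u\in\cK:\ \lambda(1-u)^p<\lambda^*(1-u^*)^p\ \text{ on }\Omb\big\}.
\]
This set is bounded and relatively open, and it contains every $u\in\cK$ with $u\ge u^*$. If $u\in\overline\cO$ and $0\le\tau\le1$, the comparison principle gives $\tau A_\lambda u\ge A_\lambda u\ge u^*$, so that $\tau A_\lambda u\in\cO$. Hence the homotopy $\tau A_\lambda$ has no fixed points on the boundary of $\cO$, and $i(A_\lambda,\cO)=1$.

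Choose $R$ so large that $\cK_R$ contains $\overline\cO$ and all solutions with parameter in $[\lambda,\lambda^*+1]$. Then $i(A_\lambda,\cK_R)=i(A_{\lambda^*+1},\cK_R)=0$. By additivity, $A_\lambda$ has one fixed point in $\cO$ and another in $\cK_R\setminus\overline\cO$.
\end{proof}

Finally, we show that the upper bound in Theorem \ref{energy} does not extend to all strictly pseudoconvex domains.

\begin{prop}\label{example}
Let $\Om=\{z\in(\CC\setminus\{0\})^n:\ \sum_k(\log|z_k|)^2<1\}$. There is $c>0$ such that, for all large $p$, problem \eqref{LE} has a solution with $\int_\Om(-u)(dd^cu)^n\ge c$.
\end{prop}

\begin{proof}
The function $\rho_0=\sum_k(\log|z_k|)^2-1$ is a strictly plurisubharmonic defining function near $\Omb$, so $\Om$ is smooth, bounded and strictly pseudoconvex. We work in the closed subcone $\cK'\subset\cK$ of functions which depend only on $|z_1|,\dots,|z_n|$. By uniqueness for the Dirichlet problem, $\cK'$ is preserved by the maps $G_su=S((s-u)^p)$, $s\ge0$.

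Since $\|G_0u\|_{L^\infty}\le C\|u\|_{L^\infty}^{p/n}$, the homotopy $\tau G_0$ shows that $G_0$ has index $1$ on small balls of $\cK'$. Choose $s_0\ge1$ with $s_0^{p-n}>\lambda_0$. Then $G_{s_0}$ has no fixed point, by Lemma \ref{nonex}. The fixed points of $G_s$ for $0\le s\le s_0$ are uniformly bounded, by Theorem \ref{main} with $K=s_0$. So $G_0$ has index $0$ on large balls, and \eqref{LE} has a nontrivial solution $u\in\cK'$. By \eqref{Msize}, $M=\|u\|_{L^\infty}\ge1/2$ for large $p$.

We can write $u(z)=\varphi(\log|z_1|,\dots,\log|z_n|)$, where $\varphi$ is convex in the unit ball of $\R^n$ and vanishes on its boundary. Convexity along the rays from a minimum point of $\varphi$ gives $\varphi(x)\le-\frac M2(1-|x|)$. Hence $u\le M\rho_0/4<w$ in $\Om$, where $w:=\rho_0/16$. The integral form of the comparison principle \cite[Theorem 4.1]{BT82} states that $\int_{\{u<w\}}(dd^cw)^n\le\int_{\{u<w\}}(dd^cu)^n$ for $u,w\in\cK$. Thus
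\[
\int_\Om|u|^p=\int_\Om(dd^cu)^n\ge\int_\Om(dd^cw)^n=:c_2>0 .
\]
By H\"older's inequality, $\int_\Om|u|^{p+1}\ge c_2^{1+1/p}|\Om|^{-1/p}\ge c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} H. Amann. Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces. \emph{SIAM Rev.} 18 (1976), 620--709.

\bibitem{BZ} P. Badiane and A. Zeriahi. The eigenvalue problem for the complex Monge--Amp\`ere operator. \emph{J. Geom. Anal.} 33 (2023). arXiv:2306.03285.

\bibitem{BT76} E. Bedford and B. A. Taylor. The Dirichlet problem for a complex Monge--Amp\`ere equation. \emph{Invent. Math.} 37 (1976), 1--44.

\bibitem{BT82} E. Bedford and B. A. Taylor. A new capacity for plurisubharmonic functions. \emph{Acta Math.} 149 (1982), 1--40.

\bibitem{BB} R. J. Berman and B. Berndtsson. Moser--Trudinger type inequalities for complex Monge--Amp\`ere operators and Aubin's ``hypoth\`ese fondamentale''. \emph{Ann. Fac. Sci. Toulouse Math.} 31 (2022). arXiv:1109.1263.

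\bibitem{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg, and J. Spruck. The Dirichlet problem for nonlinear second-order elliptic equations. II. Complex Monge--Amp\`ere, and uniformly elliptic, equations. \emph{Comm. Pure Appl. Math.} 38 (1985), 209--252.

\bibitem{CP} U. Cegrell and L. Persson. The Dirichlet problem for the complex Monge--Amp\`ere operator: stability in $L^2$. \emph{Michigan Math. J.} 39 (1992), 145--151.

\bibitem{CW} K.-S. Chou and X.-J. Wang. A variational theory of the Hessian equation. \emph{Comm. Pure Appl. Math.} 54 (2001), 1029--1064.

\bibitem{CLMZ} J. Chu, Y. Liu, N. McCleerey, and W. Zhang. Some variational problems for the complex Monge--Amp\`ere operator. Preprint, 2026. arXiv:2604.13421.

\bibitem{DD} W. Dai and T. Duyckaerts. Uniform a priori estimates for positive solutions of higher order Lane--Emden equations in $\R^n$. \emph{Publ. Mat.} 65 (2021). arXiv:1905.10462.

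\bibitem{DLN} D. G. de Figueiredo, P.-L. Lions, and R. D. Nussbaum. A priori estimates and existence of positive solutions of semilinear elliptic equations. \emph{J. Math. Pures Appl.} 61 (1982), 41--63.

\bibitem{GS} B. Gidas and J. Spruck. A priori bounds for positive solutions of nonlinear elliptic equations. \emph{Comm. Partial Differential Equations} 6 (1981), 883--901.

\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Second edition, Springer, 1983.

\bibitem{GKY} V. Guedj, B. Kolev, and N. Yeganefar. K\"ahler--Einstein fillings. \emph{J. Lond. Math. Soc.} 88 (2013), 737--760.

\bibitem{GKZ} V. Guedj, S. Ko\l odziej, and A. Zeriahi. H\"older continuous solutions to Monge--Amp\`ere equations. \emph{Bull. Lond. Math. Soc.} 40 (2008), 1070--1080.

\bibitem{KS1} N. Kamburov and B. Sirakov. Uniform a priori estimates for positive solutions of the Lane--Emden equation in the plane. \emph{Calc. Var. Partial Differential Equations} 57 (2018). arXiv:1802.00843.

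\bibitem{KS2} N. Kamburov and B. Sirakov. Uniform a priori estimates for positive solutions of the Lane--Emden system in the plane. \emph{Calc. Var. Partial Differential Equations} 62 (2023). arXiv:2205.02587.

\bibitem{Kr} S. G. Krantz. Calculation and estimation of the Poisson kernel. \emph{J. Math. Anal. Appl.} 302 (2005), 143--148.

\bibitem{Li} C. Li. A Pohozaev identity and critical exponents of some complex Hessian equations. arXiv:1309.5623.

\bibitem{RW} X. Ren and J. Wei. On a two-dimensional elliptic problem with large exponent in nonlinearity. \emph{Trans. Amer. Math. Soc.} 343 (1994), 749--763.

\bibitem{Tso} K. Tso. On a real Monge--Amp\`ere functional. \emph{Invent. Math.} 101 (1990), 425--448.

\end{thebibliography}

\end{document}
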